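\documentclass[10pt, a4paper]{amsart}
\usepackage{amssymb, amsmath, amsfonts, mathrsfs, amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,includeheadfoot,margin=2.54cm]{geometry}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\WW}{\mathscr{W}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Olog}{\Omega^1_S(\log D)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{ttheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{On the algebraic integrability of $p$-closed foliations on surfaces}
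\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} The Ekedahl--Shepherd-Barron--Taylor conjecture predicts that a foliation which is $p$-closed for almost all primes has algebraic leaves. We prove it for a foliation $\FF$ with reduced singularities on a projective surface, assuming that $(N^*_{\FF}+D)^2 \geqslant 0$ for some nonzero reduced invariant divisor $D$. This covers all such foliations which are singular and have algebraic separatrices. For $D=0$, and for regular codimension 1 foliations in any dimension, we show that the conjecture is equivalent to the Grothendieck--Katz conjecture in rank two.
\end{abstract}

\maketitle

\section{Introduction}

Reduction modulo primes is expected to detect whether the solutions of an algebraic differential equation are algebraic. For linear equations this is the Grothendieck--Katz conjecture: a connection whose $p$-curvature vanishes for almost all $p$ should have finite monodromy. Ekedahl, Shepherd-Barron and Taylor \cite{ESBT99} proposed the following nonlinear version.

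\begin{conjecture}\label{ESBT} A foliation on a complex algebraic variety which is $p$-closed for almost all primes is algebraically integrable.
\end{conjecture}

The converse is easy. The conjecture is open even on surfaces, that is, for equations of the first order. Bost \cite{Bos01} proved it over number fields for leaves with the Liouville property, and Druel \cite{Dru25} obtained algebraicity results for separatrices. Recently Liu studied the holonomy of $p$-closed foliations \cite{Liu26a}. He also proved the conjecture in codimension $1$ for transversely affine foliations, and for mildly singular foliations with $-K_{\FF}$ nef \cite{Liu26b}.

In this paper we make no assumption on the canonical class, on the conformal type of the leaves or on the transverse structure. Instead we consider one intersection number.

\begin{ttheorem}[A] Let $\FF$ be a foliation with reduced singularities on a smooth projective surface $S$, and let $D$ be a reduced invariant divisor. Suppose that $\FF$ is $p$-closed for almost all primes. Then $(N^*_{\FF}+D)^2 \leqslant 0$. If equality holds, then we have the following.
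\begin{enumerate}
\item If $D \neq 0$, then $\FF$ is algebraically integrable.
\item If $D = 0$, then $\FF$ is either algebraically integrable, or a rational pullback of the Riccati foliation of a rank two connection on a curve which violates the Grothendieck--Katz conjecture.
\end{enumerate}
\end{ttheorem}

For a fibration, equality holds with $D$ the support of the singular fibers. So Conjecture \ref{ESBT} predicts that a suitable $D$ always exists. We are not able to prove this, and the conjecture for arbitrary foliations on surfaces remains open. However, Theorem (A) reduces it, for a given singular foliation, to finitely many leaves.

\begin{corollary}\label{sep} Let $\FF$ be a foliation on a smooth projective surface, with reduced singularities and at least one singular point. Then $\FF$ is algebraically integrable if and only if it is $p$-closed for almost all primes and the separatrices through its singular points are algebraic.
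\end{corollary}

In the absence of singularities the nonlinear conjecture turns out to be no stronger than the linear one.

\begin{corollary}\label{equiv} The following statements are equivalent.
\begin{enumerate}
\item The Grothendieck--Katz conjecture holds for connections of rank two on curves.
\item Conjecture \ref{ESBT} holds for foliations with reduced singularities and $N_{\FF}^2 \geqslant 0$ on smooth projective surfaces.
\item Conjecture \ref{ESBT} holds for codimension 1 foliations on projective manifolds which are regular outside a subset of codimension at least $3$.
\end{enumerate}
\end{corollary}

These results rest on a structure theorem in which no arithmetic is involved.

\begin{ttheorem}[B] Let $\FF$ be a foliation on a smooth projective surface $S$, let $D$ be an invariant simple normal crossing divisor, and put $M = N_{\FF}(-D)$. Suppose that every zero of the form $\omega \in H^0(S, \Olog \otimes M)$ defining $\FF$ lies outside $D$, and that near each zero $\FF$ has a holomorphic first integral with an isolated critical point.
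\begin{enumerate}
\item If $M^2 \geqslant 0$, then $\FF$ is transversely projective.
\item If $M$ is big, then either $\FF$ is transversely projective, or its pullback to a generically finite cover is induced by an Abel equation $dz + \sum_{k=0}^m a_k(x)z^k\,dx = 0$ over a curve.
\end{enumerate}
\end{ttheorem}

The inequality $M^2 \geqslant 0$ forces $M$ or $M^{-1}$ to be pseudoeffective. Brunella \cite{Bru97} used the Baum--Bott formula in this way for regular foliations on surfaces. Golota \cite[Section 4]{Gol21} used it for foliations regular in codimension $2$, in a setting where the conormal bundle is the pseudoeffective one and Touzet's theorem \cite{Tou16} applies. Our work concerns the opposite sign. We glue local Godbillon--Vey sequences (see \cite{CLLPT07}) and study the obstructions, which lie in $H^1(S, M^{-k})$, by the vector bundle method of Bogomolov, Mumford and Reider (see \cite{Rei88}).

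Section \ref{prelim} collects the known results that we use. In section \ref{main1} we introduce unfoldings and prove Theorem (B). In section \ref{main2} we deduce Theorem (A) and its corollaries, and state two open questions.

\section{Preliminaries}\label{prelim}

\subsection{Foliations on surfaces} Our general reference is \cite{Bru15}. Throughout, $S$ is a smooth complex projective surface. A \emph{cover} of $S$ is a generically finite surjective morphism from a smooth projective surface. Whenever $S$ carries a simple normal crossing divisor $D$, we blow up the cover so that the preimage of $D$ has simple normal crossings too. Every $\QQ$-divisor becomes integral on a suitable cover.

If $D$ is an invariant simple normal crossing divisor, then $N^*_{\FF}(D)$ is a saturated subsheaf of $\Olog$. For any reduced invariant divisor $D$, the Baum--Bott, Camacho--Sad and G\'omez-Mont--Seade--Verjovsky formulas \cite[Chapters 2 and 3]{Bru15} give
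\begin{equation}\label{index}
(N^*_{\FF}+D)^2 = \sum_{q \in \mathrm{Sing}(\FF)} \bigl(BB(\FF,q) - CS(\FF,D,q) - 2Z(\FF,D,q)\bigr).
\end{equation}

\begin{definition} A foliation $\FF$ is \emph{transversely projective} if there are rational $1$-forms $\omega_0, \omega_1, \omega_2$ on $S$ such that $\omega_0$ defines $\FF$ and the Riccati form $dt + \omega_0 + \omega_1t + \omega_2t^2$ is integrable.
\end{definition}

This property can be checked on a cover \cite[Lemma 3.2]{Cas02}. We need the following consequence of Touzet's classification.

\begin{theorem}\label{touzet} Let $D$ be an invariant simple normal crossing divisor. If $N^*_{\FF}(D)$ is pseudoeffective, then $\FF$ is transversely projective.
\end{theorem}

Indeed, if a power of $N^*_{\FF}(D)$ has a section, then on a cover $\FF$ is given by a logarithmic form, which is closed. Otherwise $\FF$ is induced by a tautological foliation on a quotient of a polydisk \cite[Theorems 1 and 2]{Tou16}.

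\begin{theorem}[{\cite[Theorem D]{LPT16}}]\label{LPT} A transversely projective foliation $\FF$ satisfies one of the following conditions.
\begin{enumerate}
\item Its pullback to a cover is given by a closed rational $1$-form.
\item It is the pullback of a Riccati foliation over a curve by a dominant rational map.
\item It is the pullback of a tautological Riccati foliation over a polydisk Shimura modular orbifold by a rational map.
\end{enumerate}
\end{theorem}

\subsection{Vanishing theorems and fibrations} We will use the Kawamata--Viehweg vanishing theorem and the following facts.

\begin{theorem}\label{facts} Let $D$ be a simple normal crossing divisor on $S$.
\begin{enumerate}
\item Global sections of $\Olog \otimes V$ are closed for every unitary flat bundle $V$ on $S$ \cite{Tim87}.
\item A big line bundle has no nonzero map to $\Olog$ \cite[Corollary 6.9]{EV92}.
\item Let $g \colon S \to C$ be a fibration, and let $Q$ be a line bundle numerically equivalent to a positive multiple of a fiber. Then $R^1g_*(K_S \otimes Q)$ is torsion-free and $H^1(C, g_*(K_S \otimes Q)) = 0$ \cite[Theorem 10.19]{Kol95}.
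\item Three pairwise disjoint connected effective divisors with proportional numerical classes are rational multiples of fibers of a fibration \cite[Theorem 2.1]{Tot00}.
\end{enumerate}
\end{theorem}

\subsection{Reduction modulo primes} A foliation is \emph{$p$-closed for almost all primes} if it has a model over a finitely generated subring $R \subset \CC$ whose tangent sheaf is stable under $p$-th powers modulo every maximal ideal of $R$. This property and algebraic integrability are both invariant under generically finite dominant maps.

\begin{theorem}\label{arith} Let $\FF$ be a foliation on $S$ which is $p$-closed for almost all primes. Let $\nabla$ be a connection on a curve whose $p$-curvature vanishes for almost all primes.
\begin{enumerate}
\item At a reduced singular point $\FF$ has, in suitable holomorphic coordinates, a first integral $x^ay^b$ with $a,b$ coprime positive integers (see \cite[Proposition II.1.3]{McQ08} and \cite{MM80}, or \cite[Corollary 1.7]{Liu26a}).
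\item If $\FF$ is given by a closed rational $1$-form, then it is algebraically integrable \cite[Theorem A]{Liu26b}.
\item The connection $\nabla$ has regular singularities and finite local monodromy \cite[Theorem 13.0]{Kat70}.
\item If the monodromy of $\nabla$ is virtually solvable, then it is finite \cite{And04, Bos01}.
\end{enumerate}
\end{theorem}

\section{Foliations with pseudoeffective logarithmic normal bundle}\label{main1}

\subsection{Unfoldings} We fix a foliation $\FF$ and a simple normal crossing divisor $D$ on $S$. A formal $1$-form $\Omega = dt + \sum_{k \geqslant 0}\omega_kt^k$ is integrable if and only if
\begin{equation}\label{GV}
d\omega_k = \sum_{l=0}^{k}(l+1)\,\omega_{k-l} \wedge \omega_{l+1} \quad \mbox{for all } k \geqslant 0.
\end{equation}

\begin{definition} Let $Z$ be an effective divisor. An \emph{unfolding of $\FF$ with poles on $Z$} consists of an open covering $\{U_i\}$ in the Euclidean topology and the following data:
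\begin{itemize}
\item integrable forms $\Omega_i = dt_i + \sum_k\omega_{i,k}t_i^k$, where the $\omega_{i,k}$ are sections of $\Olog(Z)$ over $U_i$ and $\omega_{i,0} \neq 0$ defines $\FF$;
\item a cocycle of formal substitutions $t_i = \sum_{k \geqslant 1}a_{ij,k}t_j^k$, with holomorphic coefficients and $a_{ij,1}$ invertible, which transform $\Omega_i$ into $(\partial t_i/\partial t_j)\,\Omega_j$.
\end{itemize}
The unfolding is \emph{logarithmic} if $Z=0$. Its \emph{normal bundle} is the line bundle given by the cocycle $(a_{ij,1})$.
\end{definition}

Unfoldings and their normal bundles pull back to covers.

\begin{lemma}\label{exist} In the setting of Theorem (B), the foliation $\FF$ has a logarithmic unfolding with normal bundle $M$.
\end{lemma}

\begin{proof} We first construct local forms $\Omega$ such that $\omega_0$ generates $N^*_{\FF}(D)$. Near a zero of $\omega$ we take $\Omega = dt + df$, where $f$ is the given first integral. Near any other point we choose a generator $\omega_0$ and a logarithmic vector field $v$ with $\omega_0(v)=1$. We take the pullback of $\omega_0$ by the formal flow of $v$, that is, $\Omega = dt + \sum_k (L_v^k\omega_0)\,t^k/k!$.

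Let $\Omega, \Omega'$ be two such forms on the same open set. After a unique linear substitution we have $\omega_0 = \omega_0'$. Suppose that $\Omega \equiv \Omega'$ modulo $t^k$ for some $k \geqslant 1$. Then \eqref{GV} gives $\omega_0 \wedge (\omega_k'-\omega_k) = 0$. Since $\omega_0$ has isolated zeroes, $\omega_k'-\omega_k$ is a holomorphic multiple of $\omega_0$. The substitution $t \mapsto t + ct^{k+1}$ preserves $\omega_0, \ldots, \omega_{k-1}$ and replaces $\omega_k$ by $\omega_k - (k+1)c\,\omega_0$. By induction, exactly one substitution relates $\Omega$ to $\Omega'$. Uniqueness gives the cocycle condition.
\end{proof}

Consider an unfolding with normal bundle $M$. If its substitutions are linear modulo $t^{k+1}$, then their coefficients of $t^{k+1}$ define a class in $H^1(S, M^{-k})$. When this class vanishes, changes of coordinates $t_i \mapsto t_i + c_it_i^{k+1}$ make the substitutions linear modulo $t^{k+2}$. The first class is always defined, and we denote it by $$b \in H^1(S, M^{-1}).$$ Moreover, every substitution agrees modulo $t^3$ with a unique M\"obius map $t \mapsto at/(1+a't)$, and these maps form a cocycle. In the same way, the obstructions to agreement modulo $t^4$ and modulo $t^5$ lie in $H^1(S, M^{-2})$ and $H^1(S, M^{-3})$.

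\begin{lemma}\label{crit} Consider an unfolding of $\FF$ with poles on $Z$ and normal bundle $M$.
\begin{enumerate}
\item If $Z = 0$ and $b = 0$, then $\FF$ is transversely projective.
\item If the substitutions are M\"obius modulo $t^5$, then the forms $\omega_{i,3}$ define a map $$\omega_3 \colon M^{2}(-Z) \to \Olog.$$ If this map is zero, then $\FF$ is transversely projective.
\end{enumerate}
\end{lemma}

\begin{proof} (1) We make the substitutions linear modulo $t^3$. Then the $\omega_{i,1}$ define a logarithmic connection on $M$. Its residues are holomorphic functions on compact curves, hence constants. So its curvature $d\omega_{i,1}$ is a holomorphic $2$-form, whose class is a linear combination of $c_1(M)$ and the classes of the components of $D$. By the Hodge decomposition the curvature is zero. Thus the forms $dt_i + \omega_{i,0} + \omega_{i,1}t_i$ are integrable, and they define a Riccati foliation on $\PP(M \oplus \OO_S)$ which induces $\FF$ on the zero section. This foliation is algebraic by GAGA.

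(2) A M\"obius substitution transforms a Riccati form into a multiple of a Riccati form. Comparing coefficients up to $t^3$, we find that the truncations $dt_i + \omega_{i,0} + \omega_{i,1}t_i + \omega_{i,2}t_i^2$ glue on the $\PP^1$-bundle given by the M\"obius cocycle, and that $\omega_{i,3} = a_{ij,1}^{-2}\,\omega_{j,3}$. If $\omega_3=0$, the truncations are integrable by \eqref{GV}, and we conclude as before.
\end{proof}

The next lemma removes obstructions at the cost of poles.

\begin{lemma}\label{rescale} Consider a logarithmic unfolding of $\FF$ with normal bundle $M$. Let $Z$ be an effective divisor and $P = M(-Z)$. Suppose that the natural maps
\begin{equation}\label{kill}
H^1(S, P^{-k}(-Z)) \to H^1(S, P^{-k}), \qquad k \geqslant 1,
\end{equation}
are zero. Then $\FF$ has an unfolding with poles on $Z$, normal bundle $P$ and linear substitutions. For $k \neq 1$ its coefficients are maps $\omega_k \colon P^{k-1}(-Z) \to \Olog$.
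\end{lemma}

\begin{proof} Let $s_i$ be local equations of $Z$, and put $t_i = s_iu_i$. The forms $\Omega_i/s_i$ have coefficients in $\Olog(Z)$, and the substitutions become $$u_i = \frac{s_j}{s_i}\sum_{k \geqslant 1}a_{ij,k}s_j^{k-1}u_j^k.$$ This is an unfolding with poles on $Z$ and normal bundle $P$, whose substitutions are linear on the scheme $Z$.

Suppose that the substitutions are linear on $Z$ and linear modulo $u^{k+1}$. Their coefficients of $u^{k+1}$ form a cocycle with values in $P^{-k}(-Z)$. By assumption it is the coboundary of a cochain $(c_i)$ with values in $P^{-k}$. The corresponding changes $u_i \mapsto u_i + c_iu_i^{k+1}$ make the substitutions linear modulo $u^{k+2}$. The $c_i$ glue to a section of $P^{-k}|_Z$, so the substitutions remain linear on $Z$. The lemma follows by induction.
\end{proof}

\subsection{Nef classes of square zero} In this subsection $M$ is a nef line bundle with $M^2=0$ and $M \not\equiv 0$. We say that a line bundle or a divisor has \emph{slope} $q$ if it is numerically equivalent to $qM$. An effective divisor of positive slope is called \emph{fiber-like}. By the Hodge index theorem, a class orthogonal to $M$ has nonpositive square, and its square is zero only if it is proportional to $M$.

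\begin{lemma}\label{fiberlike} The connected components of a fiber-like divisor are fiber-like. Two connected fiber-like divisors are disjoint or proportional. If a divisor of nonzero slope is supported on curves orthogonal to $M$, then a fiber-like divisor exists.
\end{lemma}

\begin{proof} All irreducible components of a fiber-like divisor are orthogonal to $M$, hence to every fiber-like divisor. So the first two claims follow from the Hodge index theorem and Zariski's lemma. For the last one, write the divisor as $G_+-G_-$ with $G_\pm$ effective and without common components. In the equality $G_+^2 + G_-^2 - 2G_+\cdot G_- = 0$ each of the three terms is nonpositive. Hence $G_+$ and $G_-$ are numerically proportional to $M$.
\end{proof}

\begin{lemma}\label{ext} Let $Q$ be a line bundle of slope $q>0$, and let $e \in H^1(S, Q^{-1})$ be nonzero. Then one of the following holds.
\begin{enumerate}
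\item There are a representation $\pi_1(S) \to \mathrm{PU}(2)$ without fixed points on $\PP^1$ and an equivariant holomorphic map $\varphi \colon \widetilde S \to \PP^1$ from the universal covering, such that $\varphi^*T_{\PP^1}$ descends to $Q$.
\item There is a fiber-like divisor $Z$ of slope at most $q/2$, such that $Q(-Z)$ is trivial on the scheme $Z$ and $e$ maps to zero in $H^1(S, Q^{-1}(Z))$.
\end{enumerate}
\end{lemma}

\begin{proof} The class $e$ gives an extension $0 \to \OO_S \to E \to Q \to 0$ with $c_1(E)^2 = c_2(E) = 0$. Fix an ample divisor $H$. If $E$ is $H$-stable, then by \cite{Don85} it is Hermite--Einstein, hence projectively flat with irreducible unitary monodromy. The subbundle $\OO_S$ then defines the map $\varphi$.

Otherwise there is a saturated invertible subsheaf $A \subset E$ with $2A \cdot H \geqslant Q \cdot H > 0$. It maps nontrivially to $Q$, so $A = Q(-Z)$ with $Z$ effective, and $e$ maps to zero in $H^1(S, A^{-1})$. In particular $Z \neq 0$. Let $\ell$ be the length of the zero scheme of $A \to E$. Then $$0 = c_2(E) = (Q-Z)\cdot Z + \ell.$$ Hence $(Q-2Z)^2 = 4\ell \geqslant 0$. Since also $(Q-2Z)\cdot H \geqslant 0$, we get $(Q-2Z)\cdot Q \geqslant 0$. As $Q$ is nef, this means $Z \cdot Q = 0$. Then $Z^2 = \ell \geqslant 0$, so $Z$ is fiber-like and $\ell=0$. Thus $A$ is a subbundle of $E$. Its map to $Q$ vanishes on $Z$, so $A|_Z$ coincides with the subbundle $\OO_Z$.
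\end{proof}

\subsection{The structure theorem}

\begin{proof}[Proof of Theorem (B)] By Lemma \ref{exist} we have a logarithmic unfolding with normal bundle $M$. We may replace $S$ by a cover, pulling back the unfolding and $M$.

\emph{Step 1: The bundle $M$ is big.} Let $M = P + Z$ be the Zariski decomposition. On a cover we may assume that $Z$ is integral. Since $P$ is nef and big, we have $H^1(S, P^{-k}) = 0$ for $k \geqslant 1$, and Lemma \ref{rescale} applies. For large $k$ the bundle $P^{k-1}(-Z)$ is big, so $\omega_k = 0$ by Theorem \ref{facts}(2). Thus a rational trivialization of $P$ gives a finite Godbillon--Vey sequence of rational forms. By \cite[Theorem 1.2]{CLLPT07}, a foliation with such a sequence is transversely projective or induced by an Abel equation over a curve. This proves (2).

If in addition $M^2 \geqslant 0$, then $$(2P-Z)^2 = 3P^2 + M^2 > 0 \quad \mbox{and} \quad (2P-Z)\cdot P > 0.$$ So $P^2(-Z)$ is big and $\omega_3 = 0$. By Lemma \ref{crit}(2), $\FF$ is transversely projective.

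\emph{Step 2: Reduction to a nef class of square zero.} It remains to prove (1) when $M$ is not big. Since $M^2 \geqslant 0$, one of $M$ and $M^{-1}$ is pseudoeffective. By Theorem \ref{touzet} we may assume that $M$ is pseudoeffective and $M \not\equiv 0$. In its Zariski decomposition we have $P^2=0$, hence $Z^2 \geqslant 0$ and $Z=0$. So $M$ is nef and $M^2=0$.

Let $r$ be the supremum, over all covers, of the number of connected components of a fiber-like divisor. We put $r=0$ if there are no such divisors. If $r \leqslant 2$, we replace $S$ by a cover on which $r$ is attained. If $r \geqslant 3$, we replace $S$ by a cover with three such components. By Lemma \ref{crit}(1) we may then assume that $b \neq 0$.

\emph{Step 3: The three cases.}

\textit{Case $r = 0$.} Only the first alternative of Lemma \ref{ext} can occur. Applied to $b$, it gives a map $\varphi$ and a nonzero form $d\varphi \in H^0(S, \Omega^1_S \otimes M)$. A curve along which $\varphi$ is locally constant is orthogonal to $M$.

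Suppose that $H^1(S, M^{-k}) \neq 0$ for some $k \geqslant 2$. We get a second map $\psi$, with $d\psi \in H^0(S, \Omega^1_S \otimes M^k)$. The pullbacks of the Fubini--Study form by $\varphi$ and $\psi$ are semipositive, and their product has integral zero because $M^2=0$. Hence $d\varphi \wedge d\psi = 0$. The ratio $d\psi/d\varphi$ is a rational section of $M^{k-1}$. Its divisor is supported on curves where $d\varphi$ or $d\psi$ vanishes, and these are orthogonal to $M$. By Lemma \ref{fiberlike} this contradicts $r=0$.

So we can make the substitutions M\"obius modulo $t^5$, and we obtain a map $\omega_3 \colon M^2 \to \Olog$. The bundle $M^2$ is a quotient of the unitary flat bundle with fiber $H^0(\PP^1, T_{\PP^1}^{2})$. Let $z$ be an affine coordinate on $\PP^1$, and put $\beta = \omega_3(\varphi^*\partial_z^{2})$. By Theorem \ref{facts}(1) the forms $\beta$ and $(z \circ \varphi)\beta$ are closed, so $\beta \wedge d\varphi = 0$. Suppose that $\omega_3 \neq 0$. Then $\omega_3/d\varphi$ is a rational section of $M^{-3}$. The curves of zeroes and poles of a closed meromorphic form are invariant by the foliation it defines. So $\varphi$ is locally constant along the divisor of this section, and Lemma \ref{fiberlike} again gives a contradiction. Therefore $\omega_3=0$ and Lemma \ref{crit}(2) applies.

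\textit{Case $r \in \{1,2\}$.} Let $B_1, \ldots, B_r$ be disjoint connected fiber-like divisors. Every fiber-like divisor is a nonnegative rational combination of them. We use finite quotients of the fundamental group as in \cite[Section 3]{LPT16}. Let $D'$ be a divisor disjoint from $B_i$, possibly empty. By the choice of $r$, the preimage of $B_i$ in any cover is connected. So $\pi_1(B_i)$ surjects onto every finite quotient of $\pi_1(S \setminus D')$. It follows that
\begin{itemize}
\item[$(*)$] in any linear representation of $\pi_1(S \setminus D')$, the image of $\pi_1(B_i)$ is Zariski dense in the whole image.
\end{itemize}
Indeed, a polynomial separating an element from the image of $\pi_1(B_i)$ would still do so modulo a suitable maximal ideal of a finitely generated ring of coefficients. We draw three consequences.

(a) \emph{The first alternative of Lemma \ref{ext} does not occur.} The map $\varphi$ would be constant on each connected component of the preimage of $B_1$. So $\pi_1(B_1)$, and then $\pi_1(S)$, would fix a point of $\PP^1$.

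(b) \emph{A numerically trivial line bundle which is trivial on $(B_i)_{\mathrm{red}}$ is trivial.} Such a bundle is unitary flat, and by the maximum principle its character is trivial on $\pi_1(B_i)$.

(c) \emph{A line bundle $Q$ of positive slope has no nonzero map to $\Olog$.} On a further cover, where $(*)$ still holds, we have $Q = L^{-1}(B)$ with $L$ unitary flat and $B$ a positive multiple of $B_1$. A map from $Q$ gives a closed form $\beta \in H^0(S, \Olog \otimes L(-B))$. Its residues are flat sections of $L$, so they vanish on the components of $D$ which meet $B$. Thus the polar divisor $D'$ of $\beta$ is disjoint from $B$. The form $\beta$ restricts to zero on the components of $B$. Hence the affine monodromy of a primitive of $\beta$ has a point fixed by $\pi_1(B_1)$. By $(*)$ this point is fixed by $\pi_1(S \setminus D')$. So $\beta$ is the derivative of a section of $L$ on $S \setminus D'$. Then $\beta$ has no residues and $D'$ is empty. A holomorphic section of $L$ on $S$ is flat, so $\beta=0$.

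By (a), Lemma \ref{ext} applied to $b$ gives a fiber-like divisor $Z$ of slope at most $1/2$ such that $P = M(-Z)$ is trivial on $Z$. The bundle $P^2(-Z)$ has positive slope. In view of (c) and Lemmas \ref{rescale} and \ref{crit}(2), it suffices to show that the maps \eqref{kill} are zero.

Suppose first that $r=2$. By (b), a line bundle of positive slope which is trivial on $(B_i)_{\mathrm{red}}$ is $\QQ$-linearly equivalent to a positive multiple of $B_{3-i}$. So we may assume that $P \sim_{\QQ} aB_1$. If $H^1(S, P^{-k}) \neq 0$, then Lemma \ref{ext} gives a fiber-like divisor $Y$ on which $P^k(-Y)$ is trivial. Choosing $B_i$ in the support of $Y$, we get $$kaB_1 \sim_{\QQ} Y + cB_{3-i}, \qquad c>0.$$ For either value of $i$, the right hand side contains $B_2$ with a positive coefficient. Hence positive multiples of $B_1$ and $B_2$ are linearly equivalent. They span a pencil of fiber-like divisors, contrary to $r=2$. So $H^1(S, P^{-k}) = 0$.

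Suppose now that $r=1$. We need a variant of a theorem of Neeman \cite{Nee89}: \emph{a line bundle $R$ of slope $\rho>0$ cannot be trivial on a fiber-like divisor $Y$ of slope greater than $\rho$.} Indeed, the obstruction to extending a trivialization $\sigma$ of $R|_Y$ lies in $H^1(S, R(-Y))$. By Lemma \ref{ext} it dies in $H^1(S, R(-Y+Y'))$, where $Y'$ is zero or fiber-like and $Y' \leqslant Y/2$. So $\sigma|_{Y-Y'}$ extends to a section of $R$. The divisor of this section is fiber-like and disjoint from $B_1$, which is impossible.

Let $e \in H^1(S, P^{-k}(-Z))$ be nonzero, and let $Y$ be the divisor given by Lemma \ref{ext}. If $Y \leqslant Z$, then $e$ maps to zero in $H^1(S, P^{-k})$, as required. Otherwise the bundles $$R = P^k(Z-Y) \quad \mbox{and} \quad R' = \OO_S(Y-Z) = P^k \otimes R^{-1}$$ have positive slopes. The first is trivial on $Y$, and the second on $Y_{\mathrm{red}}$. By (b) they have a common positive power, so $R'|_Y$ is torsion. The exponential identifies the kernel of $\mathrm{Pic}(Y) \to \mathrm{Pic}(Y_{\mathrm{red}})$ with $H^1$ of the nilradical of $\OO_Y$, which is torsion-free. Hence $R'$ is trivial on $Y$. But its slope is smaller than that of $Y$, a contradiction.

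\textit{Case $r \geqslant 3$.} By Theorem \ref{facts}(4) there is a fibration $g \colon S \to C$ whose fibers are fiber-like. Serre duality and Theorem \ref{facts}(3) give
\begin{equation}\label{dual}
H^1(S, M^{-k})^* \simeq H^0(C, R^1g_*(K_S \otimes M^k)), \qquad k \geqslant 1.
\end{equation}
Since $b \neq 0$ and the sheaf on the right is torsion-free, $M$ is trivial on a general fiber. By Zariski's lemma, after a base change we have $M = g^*A$ with $\deg A > 0$. As $R^1g_*K_S = K_C$, formula \eqref{dual} shows that the injective maps $H^1(C, A^{-k}) \to H^1(S, M^{-k})$ are bijective.

Cover $C$ by two affine open sets trivializing $A$. Suppose that the substitutions agree modulo $t^{k+1}$ with the pullback of a substitution with regular coefficients on the intersection of these sets. The difference at the next order is a class in $H^1(S, M^{-k})$, which we remove by changing the next coefficient of the substitution on $C$. By induction we may assume that the unfolding has two charts, glued by a substitution pulled back from $C$. The forms $\omega_{i,k}$ are then algebraic by GAGA.

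Let $\WW_n$ be the vector bundle on $C$ of vector fields $\sum c_kt^k\partial_t$ modulo $t^{n+1}$. It has a filtration with quotients $A, \OO_C, A^{-1}, \ldots, A^{1-n}$. Consider the exact sequence of vector bundles $$0 \to \mathscr{L} \to g_*\Olog \to \KK \to 0,$$ where the line bundle $\mathscr{L}$ consists of the forms which restrict to zero on a general fiber. The substitution is constant along the fibers, so the expressions $\sum_k \omega_{i,k}t_i^k\partial_{t_i}$ define compatible maps $\theta \colon \KK^* \to \WW_n$.

We claim that $\KK^*$ is nef. Otherwise, after a base change, $\KK$ contains an invertible subsheaf $A'$ with two independent sections. Let $\Sigma \subset C$ be a large set of general points. The sheaf $g_*\Omega^1_S(\log(D + g^*\Sigma))$ contains the induced extension of $A'$ by $\mathscr{L}(\Sigma)$, and this extension splits for degree reasons. The two sections of $A'$ then give logarithmic forms $\beta$ and $h\beta$, where $h \in \CC(C)$ is nonconstant and $\beta$ is nonzero on a general fiber. Both forms are closed, so $dh \wedge \beta = 0$. This contradiction proves the claim.

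Put $K = \CC(C)$ and choose a nonconstant function $x \in K$. Choose forms $\eta_1, \ldots, \eta_m$ lifting a basis of the generic fiber of $\KK$. In one chart we have $$\Omega = dt + \xi_0\,dx + \sum_{j=1}^m\xi_j\eta_j, \qquad \xi_j \in K[[t]].$$ We identify $\xi$ with $\xi\partial_t$, and let $\mathfrak{g}$ be the Lie algebra over $K$ generated by $\xi_1, \ldots, \xi_m$. If all of these vanish at $t=0$, then $\FF$ is induced by $g$ and we are done. So assume that one of them does not.

Let $d$ be the dimension of the span of their iterated brackets up to a given length. For large $n$, this span is the generic fiber of a subsheaf of $\WW_n$ of rank $d$, which is a quotient of a sum of tensor powers of $\KK^*$. The degree of this subsheaf is nonnegative by the claim. It is also at most $$\bigl(1 + 0 + \cdots + (2-d)\bigr)\deg A = \tfrac12\,d(3-d)\deg A.$$ Hence $\dim\mathfrak{g} \leqslant 3$.

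After a change of $t$ over $K$, the algebra $\mathfrak{g}$ consists of all polynomials of degree less than $\dim\mathfrak{g}$. To see this, straighten a generator if $\dim\mathfrak{g} = 1$. Otherwise $\mathfrak{g}$ contains an element $t + O(t^2)$, and after linearizing it $\mathfrak{g}$ is spanned by monomials. Modulo $\mathfrak{g}$, the integrability of $\Omega$ now reads $$\sum_{j=1}^m\bigl(\partial_x\xi_j - [\xi_0,\xi_j]\bigr)\,dx \wedge \eta_j \equiv 0.$$ The forms $dx \wedge \eta_j$ are linearly independent over $K$, and $\partial_x\xi_j \in \mathfrak{g}$. So $\xi_0$ normalizes $\mathfrak{g}$, and is therefore a polynomial of degree at most $2$. Thus $\Omega$ is a Riccati form with rational coefficients. This completes the proof.
\end{proof}

\section{The case of $p$-closed foliations}\label{main2}

We first determine which transversely projective foliations can be $p$-closed. The treatment of the modular case extends the use of Katz's formula for Hilbert modular foliations in \cite{ESBT99}.

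\begin{proposition}\label{proj} Let $\FF$ be a transversely projective foliation on $S$ which is $p$-closed for almost all primes and not algebraically integrable. Then $\FF$ is the pullback, by a dominant rational map, of the Riccati foliation of a trace-free rank two connection on a curve. This connection has vanishing $p$-curvature for almost all primes, and its monodromy is Zariski dense in $\mathrm{SL}_2(\CC)$.
\end{proposition}

\begin{proof} We go through the cases of Theorem \ref{LPT}. Case (1) is excluded by Theorem \ref{arith}(2).

In case (2) the Riccati foliation is $p$-closed for almost all primes. Its generator $v = \partial_x + (a_0 + a_1z + a_2z^2)\partial_z$ satisfies $v(x) = 1$ and $v^p(x)=0$, so $v^p=0$. Hence the associated trace-free connection has vanishing $p$-curvature. If its monodromy is not Zariski dense, then it is virtually solvable. By Theorem \ref{arith}(3) and (4) the connection then has algebraic solutions, contrary to our assumption.

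It remains to exclude case (3). By \cite[Section 9]{CS08}, over an open subset $U$ of a cover of $S$ there is a polarized abelian scheme with an action of the ring of integers of a number field $L$, with the following property. Its de Rham cohomology $H^1_{dR} = \bigoplus_{\tau}H_\tau$ splits according to the embeddings $\tau \colon L \to \CC$, and $\FF$ is the pullback of the Gauss--Manin foliation on some $\PP^1$-bundle $\PP(H_\sigma)$ by a section. Choose a fiber coordinate $t$ vanishing on this section, and a vector field $v$ generating $\FF$ on $U$. We spread out these data over a finitely generated ring $R$ containing the integers of the Galois closure of $L$.

Reduce modulo a maximal ideal of $R$ of large residue characteristic $p$. The $p$-curvature $\Psi(v)$ induces on $\PP(H_\sigma)$ the vertical vector field $\xi = \widetilde v^{\,p} - \widetilde{v^p}$, where the tilde denotes the horizontal lift. Since $v$ and $v^p$ are tangent to $\FF$, the field $\xi$ vanishes at $t=0$. It commutes with all horizontal lifts \cite[Section 5]{Kat70}, and one of these is transverse to $\{t=0\}$. Looking at the term of lowest order in $t$, we get $\xi=0$. So $\Psi(v)$ is scalar on $H_\sigma$. It is also nilpotent, hence zero.

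By Katz's formula \cite[Theorem 3.2]{Kat72}, the operator $\Psi(v)$ on $H^1_{dR}$ is induced, up to sign, by the Frobenius pullback of the Kodaira--Spencer map $\kappa(v)$. This identification respects endomorphisms. Therefore $\kappa(v)$ vanishes on the $\tau$-component whenever $\tau^p = \sigma$ modulo the chosen ideal. By the Chebotarev theorem, for each $\tau$ the maximal ideals with this property are Zariski dense in $\operatorname{Spec} R$. Hence $\kappa(v) = 0$ in characteristic zero, and the moduli map of the abelian scheme is constant along the leaves. If this map is nonconstant, it gives a rational first integral. If it is constant, then $H_\sigma$ becomes trivial on a finite cover, and we again get a rational first integral.
\end{proof}

\begin{proof}[Proof of Theorem (A)] \emph{Step 1: The index computation.} By Theorem \ref{arith}(1), at a singular point $q$ the foliation is generated by $bx\partial_x - ay\partial_y$, with first integral $x^ay^b$. The contribution of $q$ to \eqref{index} is
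$$-\frac{(a-b)^2}{ab} \ \mbox{ if } q \notin D, \qquad -\frac{a}{b} \ \mbox{ if } D = \{x=0\}, \qquad 0 \ \mbox{ if } D = \{xy=0\}.$$
So $(N^*_{\FF}+D)^2 \leqslant 0$. Equality holds exactly when every singular point is either a node of $D$, or lies outside $D$ and has the first integral $xy$.

\emph{Step 2: The transverse structure.} Assume that equality holds. Blowing up the nodes and adding the exceptional curves to $D$ preserves the above description, so we may assume that $D$ has simple normal crossings. At a point of $D$ the sheaf $N^*_{\FF}(D)$ is generated by $dx/x$ or by $a\,dx/x + b\,dy/y$, and neither vanishes as a logarithmic form. So Theorem (B) applies, and $\FF$ is transversely projective. If $D=0$, the conclusion follows from Proposition \ref{proj}.

\emph{Step 3: The case $D \neq 0$.} Suppose that $\FF$ is not algebraically integrable, and consider the connection given by Proposition \ref{proj}. By Theorem \ref{arith}(3), on a finite cover of the curve it extends to a connection without poles on a projective curve. Its monodromy is still Zariski dense. So its projectivization is a regular foliation $\RR$ on a ruled surface $T$, with no invariant algebraic curve. We obtain covers $\pi \colon S' \to S$ and $f \colon S' \to T$ with $\pi^*\FF = f^*\RR$.

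Let $D'$ be a connected component of $\pi^{-1}(D)$. By Step 1, near each of its points $D'$ is the zero set of a holomorphic first integral $h$ of $\pi^*\FF$. In particular its components are invariant, so $f$ contracts $D'$ to a point. Let $u$ be a local first integral of $\RR$ vanishing at this point. Every branch of $\{u \circ f = 0\}$ through a point of $D'$ is invariant, so $h$ vanishes on it. Hence near $D'$ the divisor of $u \circ f$ is supported on $D'$. It is a nonzero compact effective divisor of self-intersection zero. This is impossible, since the curves contracted by a generically finite morphism have negative definite intersection matrix.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sep}] The conditions are clearly necessary. Conversely, let $D \neq 0$ be the union of the algebraic curves containing the separatrices. By Theorem \ref{arith}(1) every singular point is a node of $D$. Thus $(N^*_{\FF}+D)^2=0$, and Theorem (A) applies.
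\end{proof}

\begin{proof}[Proof of Corollary \ref{equiv}] Theorem (A) shows that (1) implies (2).

Assume (1), and let $\FF$ be a foliation on $X$ as in (3) which is $p$-closed for almost all primes. A general complete intersection surface $S \subset X$ of very ample divisors avoids $\mathrm{Sing}(\FF)$ and is tangent to $\FF$ at finitely many points. The restriction $\FF_S$ is $p$-closed for almost all primes and has local first integrals with isolated critical points. Its Baum--Bott indices vanish, so $N_{\FF_S}^2=0$. By Theorem (B), Proposition \ref{proj} and (1), the foliation $\FF_S$ is algebraically integrable. Since it has local holomorphic first integrals, it is induced by a fibration. A general fiber $\Gamma$ lies in a leaf of $\FF$, and its normal bundle in that leaf is the ample bundle $N_{S/X}|_\Gamma$. Such a leaf is algebraic \cite[Theorem 3.5]{Bos01}. So $\FF$ has infinitely many algebraic leaves, and it is algebraically integrable by \cite{Jou78}.

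Conversely, assume (2) or (3), and consider a rank two connection on a curve whose $p$-curvature vanishes for almost all primes. By Theorem \ref{arith}(3) we may assume that it has no poles and that the curve is projective. Its projectivization is a regular foliation on a ruled surface, with $N^2=0$, which is $p$-closed for almost all primes. This foliation is algebraically integrable, so the projective monodromy is finite. By Theorem \ref{arith}(4) the monodromy is finite.
\end{proof}

We end with two questions. By Theorem (A), a positive answer to the first would make Conjecture \ref{ESBT} for all surfaces equivalent to the Grothendieck--Katz conjecture in rank two.

\begin{question} Let $\FF$ be a foliation on a projective surface which is $p$-closed for almost all primes. Is there a cover on which the pullback $\FF'$ has reduced singularities and satisfies $(N^*_{\FF'}+D)^2=0$ for some reduced invariant divisor $D$?
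\end{question}

\begin{question} Does the Grothendieck--Katz conjecture imply Conjecture \ref{ESBT} for regular foliations of higher codimension on projective manifolds?
\end{question}

\end{document}
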